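\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Sharp bounds for spherical integrals of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We prove that a spherical integral of rank $r$ in dimension $N$ equals $e^{\beta S/2}$ up to a factor between $N^{-r}$ and $1$, where $S$ is an explicit function of the two spectra that does not depend on $\beta$. This holds for all $r\le N$, all $\beta>0$ and all real spectra, and we find the best constant on each side. We deduce that the integral factorizes into one-dimensional contributions with an error of order $r^2\log(eN/r)$ in the exponent for bounded spectra, and that this order is optimal. As applications, we extend the known asymptotics in finite and sublinear rank to every $\beta$ and to unbounded spectra, and we bound the dependence on $\beta$ in full rank.

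\section{Introduction}
The spherical integral of Harish-Chandra \cite{HC} and Itzykson and Zuber \cite{IZ} is the Laplace transform of the uniform law on the matrices with a given spectrum. Its behavior in large dimension $N$ has been studied separately in several ranges of the rank $r$ of one of its arguments. Guionnet and Ma\"{\i}da \cite{GM} found the limit in rank one. Guionnet and Husson \cite{GH} proved that in fixed rank the limit is a sum of rank one limits, in which the $i$-th temperature is paired with the $i$-th eigenvalue. Husson and Ko \cite{HK} extended this to $r=o(N)$, for $\beta\in\{1,2\}$ and bounded spectra, with an error $o(rN)$; the case without outliers goes back to Collins and \'Sniady \cite{CS}. When $r$ is of order $N$, the limit is the hydrodynamical variational problem established by Guionnet and Zeitouni \cite{GZ}, see also \cite{BGH,HM,MM}. For fixed $N$ and any $\beta>0$, Graczyk and Sawyer \cite{GS} obtained two-sided estimates that are uniform in the spectra, with unspecified constants.

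Here we give one non-asymptotic estimate that covers all ranks. It has no hypothesis on the spectra, and both of its constants are optimal. It determines the logarithm of the integral within $r\log N$, whereas the natural order of this logarithm is $rN$. We then compare the resulting function with the sum in \cite{GH,HK}, and find the true order of the error in the factorization.

Our method is to compare every $\beta$ with $\beta=\infty$. The upper bound is an energy estimate for the first order differential system solved by the Dunkl kernel along a ray. This system was used by R\"osler and de Jeu \cite{RdJ} and by Langen \cite{La} to study the kernel at infinity, and it is related to a random walk on the orbit through a Feynman--Kac formula in \cite{JJLW}. The lower bound uses Dyson Brownian motion, for which convexity turns the integral at a larger $\beta$ into a subsolution. Both bounds are proved in section \ref{zero}. The factorization is proved in section \ref{fact}, where we use a determinantal formula of Olshanski \cite{Ol} and, as in \cite{GH,HK}, the interlacing of eigenvalues. Section \ref{appl} contains the applications.

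\section{Statement of the results}
For $\theta,\lambda\in\R^N$ and $\beta\in\{1,2\}$, let
\[
I_N^\beta(\theta,\lambda)=\int\exp\Big(\frac{\beta N}{2}\Tr\big(\diag(\theta)U\diag(\lambda)U^*\big)\Big)dU ,
\]
where $dU$ is the Haar probability on the orthogonal group if $\beta=1$ and on the unitary group if $\beta=2$. For other $\beta>0$, $I_N^\beta$ is the multivariate Bessel function, see section \ref{prelim}. The rank $r$ is the number of nonzero coordinates of $\theta$.

For $a\in\R^N$, let $\Oo_a$ be the set of vectors obtained by permuting the coordinates of $a$. Let $s_{ij}$ exchange the coordinates $i$ and $j$. For $x\in\R^N$, consider the symmetric operator
\[
\big(H(a,x)f\big)(b)=\la b,x\ra f(b)+\sum_{i<j}\big(f(s_{ij}b)-f(b)\big),\qquad b\in\Oo_a ,
\]
that is, the generator of random transpositions plus a linear potential. We denote its largest eigenvalue by $\Lambda(a,x)$ and set
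\begin{equation}\label{defS}
S(a,x)=\int_0^1\Lambda(a,tx)\,\frac{dt}{t}.
\end{equation}
The integral converges because $\Lambda(a,\cdot)$ is Lipschitz and vanishes at $0$. Finally, let $n_1,\dots,n_p$ be the multiplicities of the distinct values among $\theta_1,\dots,\theta_N$, and put
\[
c_\beta(\theta)=\frac{\prod_{j=1}^N\varphi(\beta j/2)}{\prod_{q=1}^p\prod_{j=1}^{n_q}\varphi(\beta j/2)},
\qquad \varphi(u)=\Gamma(u)\Big(\frac eu\Big)^u .
\]
Our main result is the following.

\begin{theorem}\label{main}
For all $N\ge1$, $\beta>0$ and $\theta,\lambda\in\R^N$,
\begin{equation}\label{sandwich}
c_\beta(\theta)\,e^{\frac\beta2S(N\theta,\lambda)}\ \le\ I_N^\beta(\theta,\lambda)\ \le\ e^{\frac\beta2S(N\theta,\lambda)} .
\end{equation}
For each $N,\beta,\theta$, the constants $c_\beta(\theta)$ and $1$ are the best ones valid for all $\lambda$. Moreover $|\Oo_\theta|^{-1}\le c_\beta(\theta)\le|\Oo_\theta|^{-1/2}$. In particular, if $\theta$ has rank $r$,
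\begin{equation}\label{rlogN}
0\le\frac\beta2S(N\theta,\lambda)-\log I_N^\beta(\theta,\lambda)\le r\log N .
\end{equation}
\end{theorem}

The function $S$ also has a variational description. Let $\Sigma_N$ be the simplex of probability vectors in $\R^N$. For $\gamma\in\Sigma_N$, let $y(\gamma)\in\R^{N-1}$ be the roots, in decreasing order, of $\sum_j\gamma_j\prod_{i\ne j}(z-x_i)$. They are the eigenvalues of the compression of $\diag(x)$ to the hyperplane orthogonal to $(\sqrt{\gamma_j})_j$, so they interlace with $x$.

\begin{prop}\label{rec}
With the convention $S=0$ in dimension $0$, for all $a,x\in\R^N$,
\[
S(a,x)=\max_{\gamma\in\Sigma_N}\Big\{a_1\la\gamma,x\ra+\sum_{j=1}^N\log(N\gamma_j)+S\big((a_2,\dots,a_N),y(\gamma)\big)\Big\}.
\]
\end{prop}

Iterating gives a maximum over interlacing arrays. The maximizing array, on which the corners process freezes as $\beta\to\infty$ for fixed $N$, is studied by Petrov and Xu \cite{PX}. Theorem \ref{main} shows that the value of the maximum controls every finite $\beta$, uniformly in $N$.

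We next turn to the factorization. For a compactly supported probability measure $\mu$ and real numbers $\theta,\lambda$, let
\begin{equation}\label{defJ}
J(\mu,\theta,\lambda)=\inf_{u>0}\Big\{\theta\lambda+u-1-\int\log\big(u+[\theta(\lambda-x)]_+\big)\,d\mu(x)\Big\}.
\end{equation}
Note that $J(\mu,0,\lambda)=0$. If $\theta>0$ and $\lambda$ is to the right of the support of $\mu$, or $\theta<0$ and $\lambda$ is to its left, the substitution $v=\lambda+u/\theta$ shows that $J$ is the rank one limit of \cite{GM,GH}. We write $\hat\mu_N=\frac1N\sum_j\delta_{\lambda_j}$.

\begin{theorem}\label{thmfact}
Let $\theta_1\ge\dots\ge\theta_N$ have rank $r\ge1$, let $\lambda_1\ge\dots\ge\lambda_N$, and set $L=\|\theta\|_\infty(\lambda_1-\lambda_N)$. Then
\begin{equation}\label{SJ}
\Big|S(N\theta,\lambda)-N\sum_{i=1}^NJ(\hat\mu_N,\theta_i,\lambda_i)\Big|\le7r^2\log\frac{eN(1+L)}{r}.
\end{equation}
Consequently, for every $\beta>0$,
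\begin{equation}\label{IJ}
\Big|\frac2\beta\log I_N^\beta(\theta,\lambda)-N\sum_{i=1}^NJ(\hat\mu_N,\theta_i,\lambda_i)\Big|\le7r^2\log\frac{eN(1+L)}{r}+\frac2\beta\,r\log N .
\end{equation}
\end{theorem}

Neither $N/r$ nor $L$ can be removed from the logarithm.

\begin{prop}\label{opt}
Let $R=\frac2\beta\log I_N^\beta(\theta,\lambda)-N\sum_iJ(\hat\mu_N,\theta_i,\lambda_i)$, for any $\beta>0$.
\begin{enumerate}
\item If $1\le r\le N/2$, there are $\theta$ of rank $r$ and $\lambda$, with $L=3$, such that
\[R\le4r^2-\tfrac12r(r-3)\log(N/r).\]
\item If $r<N$, $\lambda_1>\dots>\lambda_N$ and $\theta=(t,\dots,t,0,\dots,0)$ has rank $r$, then $R=\binom r2\log t+O(1)$ as $t\to\infty$.
\end{enumerate}
\end{prop}

By (1), the error is of the full order $rN$ when $r/N$ is a small positive constant. So the factorization fails in extensive rank, while Theorem \ref{main} still applies. In sublinear rank we obtain the following.

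\begin{cor}\label{sub}
Let $\theta,\lambda,r,L$ be as in Theorem \ref{thmfact} and depend on $N$. Let $\beta>0$ be fixed, or more generally satisfy $N\beta/\log N\to\infty$. If $r=o(N)$ and $\log(1+L)=o(N/r)$, then
\[
\lim_{N\to\infty}\Big(\frac{2}{\beta rN}\log I_N^\beta(\theta,\lambda)-\frac1r\sum_{i=1}^NJ(\hat\mu_N,\theta_i,\lambda_i)\Big)=0 .
\]
If moreover $\|\theta\|_\infty$ and $\|\lambda\|_\infty$ stay bounded and $\hat\mu_N$ converges weakly to $\mu$, then $\hat\mu_N$ can be replaced by $\mu$.
\end{cor}

For $\beta\in\{1,2\}$, the last assertion is the main result of \cite{GH} when $r$ is fixed, and that of \cite{HK} when $r=o(N)$. In full rank, we obtain a quantitative form of the relation between orthogonal and unitary integrals pointed out by Zuber \cite{Zu}.

\begin{cor}\label{full}
For all $N\ge 1$, $\beta>0$ and $\theta,\lambda\in\R^N$,
\[
\Big|\frac2\beta\log I_N^\beta(\theta,\lambda)-\log I_N^2(\theta,\lambda)\Big|\le\max\Big(1,\frac2\beta\Big)\log N!\,.
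\]
Hence, whenever $N^{-2}\log I_N^2$ converges, as it does in the setting of \cite{GZ}, $\frac{2}{\beta N^2}\log I_N^\beta$ has the same limit provided $N\beta/\log N\to\infty$.
\end{cor}

\section{Comparison with the limit $\beta=\infty$}\label{zero}

\subsection{Bessel functions}\label{prelim}
We set $\kappa=\beta/2$, write $|\cdot|$ for the Euclidean norm, and put $\Delta(x)=\prod_{i<j}(x_i-x_j)$. We first recall the facts from Dunkl theory that we need; \cite{Ro3} is a general reference.

The Dunkl kernel $E_\kappa(a,\cdot)$ is the analytic solution, equal to $1$ at the origin, of
\begin{equation}\label{dunkl}
\partial_if(x)+\kappa\sum_{j\ne i}\frac{f(x)-f(s_{ij}x)}{x_i-x_j}=a_if(x),\qquad1\le i\le N .
\end{equation}
It satisfies $E_\kappa(a,x)=E_\kappa(x,a)=E_\kappa(s_{ij}a,s_{ij}x)$ and $E_\kappa(ta,x)=E_\kappa(a,tx)$. By R\"osler's theorem \cite{Ro2}, it is the Laplace transform of a probability measure on the convex hull of $\Oo_a$. Define
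\[
Z_\kappa(a,x)=\frac1{|\Oo_a|}\sum_{b\in\Oo_a}E_\kappa(\kappa b,x),\qquad F_\kappa=\frac1\kappa\log Z_\kappa .
\]
For $\beta=1,2$ we have $I_N^\beta(\theta,\lambda)=Z_\kappa(N\theta,\lambda)$, see \cite{dJ}. For other $\beta$ this is the definition of $I_N^\beta$.

The function $F_\kappa(a,x)$ is invariant under permutations of $a$, under permutations of $x$, under $(a,x)\mapsto(x,a)$ and under $(a,x)\mapsto(-a,-x)$. Adding a constant $c$ to every $x_j$ adds $c\sum_ia_i$ to it. It is convex in $x$, with bounded Hessian, and its gradient in $x$ lies in the convex hull of $\Oo_a$. Hence $F_\kappa(a,x)\le\max_{b\in\Oo_a}\la b,x\ra$ and
\begin{equation}\label{lip}
|F_\kappa(a,x)-F_\kappa(a,x')|\le\min\big(\|a\|_1\|x-x'\|_\infty,\ \|a\|_\infty\|x-x'\|_1\big).
\end{equation}

Let $\mathcal D=\sum_{i<j}(x_i-x_j)^{-1}(\partial_i-\partial_j)$. The function $Z_\kappa(a,\cdot)$ is an eigenfunction of the Dunkl Laplacian $\nabla^2+2\kappa\mathcal D$, with eigenvalue $\kappa^2|a|^2$. Equivalently,
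\begin{equation}\label{pde}
\kappa^{-1}\nabla^2F_\kappa+|\nabla F_\kappa|^2+2\mathcal DF_\kappa=|a|^2 .
\end{equation}
The operator $\mathcal L=\frac1{2\kappa}\nabla^2+\mathcal D$ generates Dyson Brownian motion. By \cite{Ro1}, its Markov semigroup acts on symmetric functions by
\begin{equation}\label{heat}
P_tv(x)=\frac{e^{-\kappa|x|^2/2t}}{G_N(\kappa)}\int_{\R^N}Z_\kappa\big(x,g/\sqrt t\big)\,v(\sqrt t\,g)\,e^{-\kappa|g|^2/2}|\Delta(g)|^{2\kappa}dg ,
\end{equation}
where $G_n(\kappa)=\int_{\R^n}e^{-\kappa|g|^2/2}|\Delta(g)|^{2\kappa}dg$. Dynkin's formula $P_tv=v+\int_0^tP_s\mathcal Lv\,ds$ holds for smooth symmetric $v$ with compact support. The kernel has Gaussian tails, so a radial cutoff extends it to $v$ whose derivatives of order at most two grow at most exponentially.

Mehta's integral \cite{Fo} is
\[
G_n(\kappa)=(2\pi)^{n/2}\kappa^{-n/2-\kappa n(n-1)/2}\prod_{j=1}^n\frac{\Gamma(1+j\kappa)}{\Gamma(1+\kappa)},
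\]
which we rewrite as
\begin{equation}\label{mehta}
G_n(\kappa)=\Big(\frac{2\pi}\kappa\Big)^{n/2}n!\,e^{\kappa w_n}\prod_{j=1}^n\frac{\varphi(j\kappa)}{\varphi(\kappa)},\qquad w_n=\sum_{j=1}^n(j\log j-j+1).
\end{equation}
The classical bounds on the digamma function give $-\frac1u<(\log\varphi)'(u)<-\frac1{2u}$. Therefore
\begin{equation}\label{phi}
\frac{j'}j\le\frac{\varphi(j\kappa)}{\varphi(j'\kappa)}\le\sqrt{\frac{j'}j}\qquad\text{for }1\le j'\le j .
\end{equation}
In particular $\kappa^{-1}\log G_n(\kappa)\to w_n$ as $\kappa\to\infty$. The $j$-th term of the list $1,\dots,n_1,1,\dots,n_2,\dots$ is at most $j$, and $|\Oo_\theta|=N!/\prod_qn_q!$. Thus \eqref{phi} also gives
\begin{equation}\label{cbound}
|\Oo_\theta|^{-1}\le c_\beta(\theta)\le|\Oo_\theta|^{-1/2}.
\end{equation}

\subsection{The upper bound}
\begin{lemma}\label{upper}
We have $F_\kappa\le S$ for every $\kappa>0$, and $F_\kappa\to S$ locally uniformly as $\kappa\to\infty$.
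\end{lemma}
\begin{proof}
Fix $a$ and $x$, and equip $\Oo_a$ with its uniform probability measure. Let $f_t(b)=E_\kappa(\kappa b,tx)$, so that $f_t>0$, $f_0=1$ and $Z_\kappa(a,x)=\la f_1,1\ra$. Multiply \eqref{dunkl} by $x_i$ and sum over $i$. The two terms indexed by a pair $\{i,j\}$ add up to $\kappa(f(x)-f(s_{ij}x))$. Evaluating at $tx$ and using $E_\kappa(\kappa b,ts_{ij}x)=f_t(s_{ij}b)$, we get
\begin{equation}\label{ode}
t\,\partial_tf_t=\kappa H(a,tx)f_t .
\end{equation}
Since $H$ is symmetric, $\partial_t\log\|f_t\|_2\le\kappa\Lambda(a,tx)/t$. Hence
\[Z_\kappa(a,x)\le\|f_1\|_2\le e^{\kappa S(a,x)}.\]

By the Perron--Frobenius theorem, $\Lambda(a,tx)$ is a simple eigenvalue. It has a positive eigenvector $\psi_t$ that is smooth in $t\in[0,1]$, with $\psi_0=1$. The constant $C=\max_{t,b}|\partial_t\log\psi_t(b)|$ does not depend on $\kappa$. Since $f_t>0$, \eqref{ode} gives
\[\partial_t\log\la f_t,\psi_t\ra\ge\kappa\Lambda(a,tx)/t-C.\]
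As $\psi_1\le e^C$, we obtain $Z_\kappa(a,x)\ge e^{\kappa S(a,x)-2C}$. So $F_\kappa\to S$ pointwise, and the convergence is locally uniform by \eqref{lip} and the symmetry in $(a,x)$.
\end{proof}

It follows that $S$ has the same invariances as $F_\kappa$. It also satisfies \eqref{lip} and $S(a,x)\le\max_{b\in\Oo_a}\la b,x\ra$.

\begin{proof}[Proof of Proposition \ref{rec}]
Let $\gamma$ follow the Dirichlet law on $\Sigma_N$, with density proportional to $\prod_j\gamma_j^{\kappa-1}$. The branching rule for Bessel functions \cite{GK} (see also \cite[Section 1]{GS}), written in the variables $\gamma$ by means of the Dixon--Anderson formula \cite[Section 4.2]{Fo}, is
\[
Z_\kappa(a,x)=\E\Big[e^{\kappa a_1\la\gamma,x\ra}Z_\kappa\big((a_2,\dots,a_N),y(\gamma)\big)\Big].
\]
For $\beta=1,2$ this is just conditioning on one column of the Haar matrix. Let $\kappa\to\infty$, and apply Lemma \ref{upper} and Laplace's method.
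\end{proof}

\subsection{The lower bound}
In this subsection $a=N\theta$ is fixed.

\begin{lemma}\label{subsol}
For $\kappa,t>0$ and $x\in\R^N$, we have $P_t[Z_\kappa(a,\cdot)]=e^{\kappa|a|^2t/2}Z_\kappa(a,\cdot)$ and
\[
e^{\kappa S(a,x)}\le e^{-\kappa|a|^2t/2}P_t\big[e^{\kappa S(a,\cdot)}\big](x).
\]
\end{lemma}
\begin{proof}
Let $\kappa'\ge\kappa$ and $v=e^{\kappa F_{\kappa'}(a,\cdot)}$. By \eqref{pde} at the parameter $\kappa'$ and the convexity of $F_{\kappa'}$,
\[
\mathcal Lv=\frac\kappa2\Big(|a|^2+\Big(\frac1\kappa-\frac1{\kappa'}\Big)\nabla^2F_{\kappa'}\Big)v\ge\frac\kappa2|a|^2v .
\]
Dynkin's formula gives $v\le e^{-\kappa|a|^2t/2}P_tv$, with equality if $\kappa'=\kappa$. On the right, bound $F_{\kappa'}$ by $S$. On the left, let $\kappa'\to\infty$.
\end{proof}

We shall let $t\to\infty$, which requires the behavior of $S$ at infinity. Let $d$ be the number of pairs $i<j$ with $a_i\ne a_j$. Let $V$ be the open cone of those $y$ for which $a$ is the only maximizer of $\la\cdot,y\ra$ on $\Oo_a$. Note that $a\in V$.

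\begin{lemma}\label{infty}
There is a continuous function $C$ on $V$ such that, locally uniformly in $y\in V$,
\[
S(a,ty)=t\la a,y\ra-d\log t+C(y)+o(1)\qquad\text{as }t\to\infty .
\]
\end{lemma}
\begin{proof}
The diagonal entry of $H(a,ty)$ at $a$ is $t\la a,y\ra-d$. For large $t$ it exceeds the other diagonal entries by a quantity of order $t$, and the off-diagonal entries are bounded. By the Schur complement formula, $\Lambda(a,ty)=t\la a,y\ra-d+O(1/t)$, locally uniformly in $y$. Insert this in $S(a,ty)=S(a,y)+\int_1^t\Lambda(a,sy)\,ds/s$.
\end{proof}

\begin{lemma}\label{limit}
For every $\kappa>0$ and $x\in\R^N$,
\[
\lim_{t\to\infty}e^{-\kappa|a|^2t/2}P_t\big[e^{\kappa S(a,\cdot)}\big](x)=\frac{Z_\kappa(a,x)}{c_{2\kappa}(\theta)} .
\]
\end{lemma}
\begin{proof}
We first compute the limit up to a constant, and then identify the constant. By \eqref{heat}, the quantity under study is
\[
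\frac{e^{-\kappa|x|^2/2t}}{G_N(\kappa)}\int Z_\kappa\big(x,g/\sqrt t\big)e^{\kappa\Phi_t(g)}dg,
\]
where
\[
\Phi_t(g)=S(a,\sqrt t\,g)-\frac{t|a|^2+|g|^2}2+2\log|\Delta(g)| .
\]
By symmetry, the integral is $|\Oo_a|$ times the integral over $V$. Write $g=\sqrt t\,a+h$ and $y=g/\sqrt t$, and choose $\delta>0$ such that the closed ball of center $a$ and radius $\delta$ lies in $V$.

On $V$ we have $\Phi_t(g)\le-|h|^2/2+2\log|\Delta(g)|$, and $Z_\kappa(x,y)\le e^{\kappa|x||y|}$. So the region $|h|>\delta\sqrt t$ contributes $o(1)$. For $|h|\le\delta\sqrt t$, Lemma \ref{infty} gives, uniformly,
\begin{equation}\label{Phi}
\Phi_t(g)=C(y)+2\sum_{i<j,\ a_i\ne a_j}\log|y_i-y_j|+\Psi(h)+o(1),
\end{equation}
where
\[
\Psi(h)=-\frac{|h|^2}2+2\sum_{i<j,\ a_i=a_j}\log|h_i-h_j| .
\]
For fixed $h$, \eqref{Phi} converges to $C^*+\Psi(h)$, with $C^*=C(a)+2\sum_{i<j,\,a_i\ne a_j}\log|a_i-a_j|$. Also $\int e^{\kappa\Psi}dh=\prod_qG_{n_q}(\kappa)$. By dominated convergence and \eqref{mehta}, the limit in the lemma exists and equals $K_\kappa Z_\kappa(a,x)$, with
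\[
K_\kappa=|\Oo_a|\,e^{\kappa C^*}\,\frac{\prod_qG_{n_q}(\kappa)}{G_N(\kappa)}=\frac{e^{\kappa(C^*-W)}}{c_{2\kappa}(\theta)},\qquad W=w_N-\sum_qw_{n_q}.
\]

It remains to prove that $C^*=W$. Both numbers are independent of $\kappa$, so we may let $\kappa\to\infty$. Lemma \ref{subsol} at $x=0$ gives $K_\kappa\ge1$ for every $\kappa$. By \eqref{cbound}, this forces $C^*\ge W$.

Conversely, the identity in Lemma \ref{subsol} at $x=0$ reads
\[
\int\exp\Big\{\kappa\Big(F_\kappa(a,\sqrt t\,g)-\frac{t|a|^2+|g|^2}2+2\log|\Delta(g)|\Big)\Big\}dg=G_N(\kappa).
\]
Fix $t$, restrict the integral to a small ball, and let $\kappa\to\infty$. By Lemma \ref{upper} we get $\Phi_t(g)\le w_N$ for all $g$. Taking $g=\sqrt t\,a+h$ and $t\to\infty$ yields $C^*+\Psi(h)\le w_N$ for all $h$. By Laplace's method,
\[\max\Psi=\lim_{\kappa\to\infty}\kappa^{-1}\log\prod_qG_{n_q}(\kappa)=\sum_qw_{n_q}.\]
Hence $C^*\le W$.
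\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{upper}, and it is an equality at $\lambda=0$. The lower bound follows from Lemmas \ref{subsol} and \ref{limit}. Suppose that $c\,e^{\kappa S(a,\cdot)}\le Z_\kappa(a,\cdot)$ everywhere. Apply $e^{-\kappa|a|^2t/2}P_t$ at $x=0$ and let $t\to\infty$. The same two lemmas give $c/c_\beta(\theta)\le1$, so $c_\beta(\theta)$ is optimal. The remaining claims follow from \eqref{cbound} and $|\Oo_\theta|\le N^r$.
\end{proof}

\section{Factorization in rank $r$}\label{fact}
We now prove Theorem \ref{thmfact}. Both terms on the left of \eqref{SJ} change by the same amount when $\lambda$ is translated, so we assume $\lambda_N=0$. We write
\[
a=N\theta,\quad A=\|a\|_\infty,\quad D=\lambda_1,\quad \Ll=\log\frac{eN(1+L)}r,\quad J_i=J(\hat\mu_N,\theta_i,\lambda_i).
\]
Thus $AD=NL$ and $\Ll\ge1$. Let $k$ and $\ell$ be the numbers of positive and negative coordinates of $\theta$, so that $r=k+\ell$.

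\subsection{The one-dimensional terms}
For $b\in\R$ and $x\in\R^n$, set $\sigma(b;x)=S((b,0,\dots,0),x)$. Choose $x_*$ among the $x_j$ so that $bx_*=\max_jbx_j$. Then
\begin{align}
\sigma(b;x)&=\max_{\gamma\in\Sigma_n}\Big\{b\la\gamma,x\ra+\sum_{j=1}^n\log(n\gamma_j)\Big\}\label{primal}\\
&=\min_{v>0}\Big\{bx_*+v-n-\sum_{j=1}^n\log\frac{v+b(x_*-x_j)}n\Big\}.\label{dual}
\end{align}
The first line is Proposition \ref{rec}. For the second, put $\rho_j=v+b(x_*-x_j)$. We have $\log(n\gamma_j)-\rho_j\gamma_j\le-1-\log(\rho_j/n)$, with equality at $\gamma_j=1/\rho_j$, and these values sum to $1$ for some $v>0$. By \eqref{primal}, $\sigma(b;x)$ is nondecreasing in each $x_j$ if $b>0$, and nonincreasing if $b<0$.

For $T\subset\{1,\dots,N\}$, write $\lambda_T=(\lambda_j)_{j\in T}$.

\begin{lemma}\label{window}
Suppose that $i\in T$, $|T|\ge N-r+1$, and $\theta_i(\lambda_i-\lambda_j)\ge0$ for all $j\in T$. Then $|\sigma(a_i;\lambda_T)-NJ_i|\le2r\Ll$.
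\end{lemma}
\begin{proof}
Let $n=|T|$ and $d_j=[\theta_i(\lambda_i-\lambda_j)]_+\in[0,L]$. By \eqref{defJ}, $NJ_i$ is the minimum over $u>0$ of
\[f(u)=a_i\lambda_i+Nu-N-\sum_{j=1}^N\log(u+d_j).\]
By \eqref{dual} with $v=Nu$, $\sigma(a_i;\lambda_T)$ is the minimum of
\begin{equation}\label{ftilde}
\tilde f(u)=f(u)+\Big(N-n-n\log\frac Nn\Big)+\sum_{j\notin T}\log(u+d_j).
\end{equation}
Both $f'$ and $\tilde f'$ are at most $N$, and are nonnegative for $u\ge1$. So restricting $u$ to $[r/N,1]$ raises each minimum by at most $r$. The middle term of \eqref{ftilde} lies in $[0,r]$. On $[r/N,1]$ we have $|\log(u+d_j)|\le\Ll-1$. The two minima therefore differ by at most $2r+r(\Ll-1)\le2r\Ll$.
\end{proof}

\subsection{The upper bound in rank $r$}
By Theorem \ref{main} it is enough to work with $\beta=2$. Let $T_q=\{q,\dots,q+N-r\}$ for $1\le q\le r$.

\begin{lemma}\label{hadamard}
If $b_1>\dots>b_r$ and $x_1>\dots>x_N$, then
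\[
F_1\big((b_1,\dots,b_r,0,\dots,0),x\big)\le\sum_{q=1}^r\sigma(b_q;x_{T_q})+\sum_{j-i>N-r}\log\frac{j-i}{x_i-x_j}-\log\Delta(b).
\]
\end{lemma}
\begin{proof}
Let $M_{pq}=Z_1((b_p,0,\dots,0),x_{T_q})$, a rank one integral in dimension $N-r+1$. The Laplace transform of Olshanski's formula \cite{Ol} for the corners of a unitarily invariant matrix is
\begin{equation}\label{olsh}
Z_1\big((b,0,\dots,0),x\big)=\frac{\det(M_{pq})_{p,q\le r}}{\Delta(b)}\prod_{j-i>N-r}\frac{j-i}{x_i-x_j}.
\end{equation}
To check it directly, start from $Z_1(a,x)=\big(\prod_{j<N}j!\big)\det(e^{a_ix_j})/(\Delta(a)\Delta(x))$ and let $N-r$ of the $a_i$ tend to $0$. The corresponding rows become the monomials $x_j^m/m!$, $m<N-r$. Replace column $j$ by the divided difference at $x_j,\dots,x_{\min(j+N-r,N)}$. The matrix becomes block triangular, and the divided difference of $e^{b_px}$ at $x_{T_q}$ is $b_p^{N-r}M_{pq}/(N-r)!$ by the Hermite--Genocchi formula.

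A minor of $M$ of size $m$, with consecutive rows and consecutive columns, is the determinant in \eqref{olsh} for rank $m$ and dimension $N-r+m$. It is therefore positive. By Fekete's criterion, all minors of $M$ are positive. For such matrices Hadamard's inequality $\det M\le\prod_qM_{qq}$ holds; see \cite{Pi} for both facts. Finally, $\log M_{qq}\le\sigma(b_q;x_{T_q})$ by Lemma \ref{upper}.
\end{proof}

Let $b_1\ge\dots\ge b_r$ be the nonzero coordinates of $a$. We separate the points by setting
\[
\tilde x_j=\lambda_j+(N-j)\eta,\quad\tilde b_q=b_q+(r-q)\delta,\qquad\eta=\frac r{NA},\quad\delta=\frac1{D+r/A}.
\]
Then $\|b\|_1\|\tilde x-\lambda\|_\infty\le r^2$ and $\|\tilde b-b\|_1\|\tilde x\|_\infty\le r^2/2$. By \eqref{lip}, passing from $(b,\lambda)$ to $(\tilde b,\tilde x)$ changes $F_1$ by at most $3r^2/2$. The same is true of $\sum_q\sigma(b_q;\lambda_{T_q})$. Since $j!/r^j\ge e^{-r}$, we have
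\begin{equation}\label{fac}
\prod_{p<q\le r}\frac{q-p}r\ge e^{-r^2},
\end{equation}
so that $\Delta(\tilde b)\ge(r\delta)^{\binom r2}e^{-r^2}$. There are $\binom r2$ pairs with $j-i>N-r$, and $\tilde x_i-\tilde x_j\ge(j-i)\eta$ for each of them. Moreover
\[\frac1{r\eta\delta}=\frac{N(NL+r)}{r^2}\le e^{2(\Ll-1)}.\]
Lemma \ref{hadamard} thus gives
\[
F_1(a,\lambda)\le\sum_{q=1}^r\sigma(b_q;\lambda_{T_q})+4r^2+r^2(\Ll-1)\le\sum_{q=1}^r\sigma(b_q;\lambda_{T_q})+4r^2\Ll .
\]
If $q\le k$, then $b_q=a_i>0$ with $i=q=\min T_q$. If $q>k$, then $b_q=a_i<0$ with $i=q+N-r=\max T_q$. So Lemma \ref{window} applies to every term. Finally, \eqref{rlogN} gives $S(a,\lambda)\le F_1(a,\lambda)+r\log N$, and $r\log N\le r^2\Ll$. Altogether,
\[S(a,\lambda)\le N\sum_iJ_i+7r^2\Ll .\]

\subsection{The lower bound in rank $r$}
We remove the temperatures one at a time. While removing the positive ones, we must keep the smallest eigenvalues in place for the negative ones.

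\begin{lemma}\label{step}
Let $0\le m\le r$ and $m<n\le N$. Let $b\in[-A,A]^n$ and $D\ge y_1\ge\dots\ge y_n\ge0$. There is $y'\in\R^{n-1}$, with $y_j\ge y'_j\ge y_{j+1}$ and with the same last $m$ coordinates as $y$, such that
\[
S(b,y)\ge\sigma(b_1;y_1,\dots,y_{n-m})+S\big((b_2,\dots,b_n),y'\big)-5r\Ll .
\]
If $m=0$, this holds without the last term, for any $b$ and any nonincreasing $y$.
\end{lemma}
\begin{proof}
Let $\gamma^0$ be the maximizer in \eqref{primal} for $\sigma(b_1;y_1,\dots,y_{n-m})$, completed by $m$ zeros. Let $y'=y(\gamma^0)$, computed from the spectrum $y$. It consists of $n-m-1$ points interlacing with $y_1,\dots,y_{n-m}$, followed by the last $m$ coordinates of $y$. If $m=0$, we conclude by Proposition \ref{rec}.

If $m\ge1$, let $\varepsilon=r/(2N(1+L))$. We use Proposition \ref{rec} with $\gamma=(1-\varepsilon^2)\gamma^0+\varepsilon^2\pi$, where $\pi$ is the uniform probability on the last $m$ indices. Let $P$ and $P^0$ be the projections onto the hyperplanes orthogonal to $\sqrt\gamma$ and $\sqrt{\gamma^0}$. The trace norm of $P-P^0$ is $2\varepsilon$. With $Y=\diag(y)$, the trace norm of $PYP-P^0YP^0$ is therefore at most $4D\varepsilon$. These two matrices are nonnegative, with spectra $(y(\gamma),0)$ and $(y',0)$, so Lidskii's inequality gives $\|y(\gamma)-y'\|_1\le4D\varepsilon$. Also $|\la\gamma-\gamma^0,y\ra|\le D\varepsilon$.

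By \eqref{lip}, replacing $\gamma$ by $\gamma^0$ in the first and third terms of Proposition \ref{rec} costs at most $5AD\varepsilon\le5r/2$. For the second term,
\[
\sum_{j=1}^n\log(n\gamma_j)-\sum_{j=1}^{n-m}\log\big((n-m)\gamma^0_j\big)\ge N\log(1-\varepsilon^2)+2m\log\varepsilon\ge-\frac r2-2r\Ll .
\]
The total loss is at most $5r\Ll$.
\end{proof}

Starting from $(a,\lambda)$, apply Lemma \ref{step} $k$ times with $m=\ell$, removing $a_1,\dots,a_k$. After $i$ steps the spectrum $y^{(i)}$ satisfies $\lambda_{j+i}\le y^{(i)}_j\le\lambda_j$, and its last $\ell$ coordinates are those of $\lambda$. By the monotonicity of $\sigma$, the term produced at step $i$ is at least $\sigma(a_i;\lambda_T)$ with $T=\{i,\dots,N-\ell\}$.

Let $z=y^{(k)}\in\R^{N-k}$. The remaining temperatures are nonpositive. We change the signs of both arguments of $S$ and apply the lemma $\ell$ times with $m=0$, removing $a_N,\dots,a_{N-\ell+1}$. By interlacing, the term produced by $a_i$ is at least $\sigma(a_i;z_1,\dots,z_{i-k})$. Now $a_i<0$, $z_j\le\lambda_j$ for $j\le N-r$, and $z_j=\lambda_{j+k}$ for $j>N-r$. So this term is at least $\sigma(a_i;\lambda_T)$ with
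\[T=\{1,\dots,N-r\}\cup\{N-\ell+1,\dots,i\}.\]

What is left is $S(0,\cdot)=0$. All the sets $T$ above satisfy the hypotheses of Lemma \ref{window}. Hence
\[S(a,\lambda)\ge N\sum_iJ_i-5kr\Ll-2r^2\Ll .\]
This completes the proof of \eqref{SJ}, and \eqref{IJ} follows from \eqref{rlogN}.\qed

\subsection{Optimality}
\begin{proof}[Proof of Proposition \ref{opt}]
(1) Take $\lambda_j=1$ for $j\le r$ and $\lambda_j=0$ otherwise. Take $\theta_i=3-(i-1)/r$ for $i\le r$ and $\theta_i=0$ otherwise. If $j-i>N-r$, then $\lambda_i-\lambda_j=1$, so Lemma \ref{hadamard} applies by continuity. With \eqref{fac}, it gives
\[F_1(a,\lambda)\le\sum_{i\le r}\sigma(a_i;\lambda_{T_i})+r^2.\]
The minimizer $u$ defining $J_i$ solves $N=r/u+(N-r)/(u+\theta_i)$. Since $\theta_i\ge2$, we have $u\le2r/N\le1$. Evaluating \eqref{ftilde} at this $u$, we find
\[
\sigma(a_i;\lambda_{T_i})\le NJ_i+r+(i-1)\log(2r/N)+(r-i)\log4 .
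\]
By \eqref{rlogN}, $\frac2\beta\log I_N^\beta\le S\le F_1+r\log N$. Therefore
\[
R\le2r^2+\binom r2\log\frac{8r}N+r\log N\le4r^2-\frac{r(r-3)}2\log\frac Nr .
\]

(2) By Theorem \ref{main} and Lemma \ref{infty} with $d=r(N-r)$,
\[\frac2\beta\log I_N^\beta=Nt\sum_{i\le r}\lambda_i-r(N-r)\log t+O(1).\]
For $i\le r$ the minimizer defining $J_i$ lies in $[1/N,1]$, so $NJ_i=Nt\lambda_i-(N-i)\log t+O(1)$. We conclude since $\sum_{i\le r}(N-i)=r(N-r)+\binom r2$.
\end{proof}

\section{Applications to the large $N$ limit}\label{appl}
\begin{proof}[Proof of Corollary \ref{sub}]
After division by $rN$, the right-hand side of \eqref{IJ} is
\[
7\,\frac rN\log\frac{eN}r+7\,\frac rN\log(1+L)+\frac{2\log N}{\beta N},
\]
which tends to $0$. This proves the first assertion.

For the second, let $K$ bound all the $|\theta_i|$ and $|\lambda_i|$. The derivative in $u$ of the expression in \eqref{defJ} is at most $1$, and is nonnegative for $u\ge1$. So restricting $u$ to $[\varepsilon,1]$ changes $J$ by at most $\varepsilon$. For such $u$, and for real $\theta,\lambda\in[-K,K]$, the functions $x\mapsto\log(u+[\theta(\lambda-x)]_+)$ are uniformly bounded and uniformly Lipschitz on $[-K,K]$. Hence $J(\hat\mu_N,\cdot,\cdot)$ converges to $J(\mu,\cdot,\cdot)$ uniformly on $[-K,K]^2$. Only $r$ terms of the sum are nonzero, and the claim follows.
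\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
By Theorem \ref{main}, $S(N\theta,\lambda)-\frac2\beta\log I_N^\beta(\theta,\lambda)$ lies in $[0,\frac2\beta\log N!]$. Subtract the same quantity for $\beta=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGH} S. Belinschi, A. Guionnet and J. Huang, \emph{Large deviation principles via spherical integrals}, Probab. Math. Phys. 3 (2022).
\bibitem{CS} B. Collins and P. \'Sniady, \emph{New scaling of Itzykson--Zuber integrals}, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007).
\bibitem{Fo} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{GS} P. Graczyk and P. Sawyer, \emph{Sharp estimates for $W$-invariant Dunkl and heat kernels in the $A_n$ case}, arXiv:2111.13529.
\bibitem{GK} T. Guhr and H. Kohler, \emph{Recursive construction for a class of radial functions. I. Ordinary space}, J. Math. Phys. 43 (2002).
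\bibitem{GH} A. Guionnet and J. Husson, \emph{Asymptotics of $k$ dimensional spherical integrals and applications}, arXiv:2101.01983.
\bibitem{GM} A. Guionnet and M. Ma\"{\i}da, \emph{A Fourier view on the $R$-transform and related asymptotics of spherical integrals}, J. Funct. Anal. 222 (2005).
\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. 188 (2002); addendum, 216 (2004).
\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957).
\bibitem{HM} J. Huang and C. McSwiggen, \emph{Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes}, Probab. Theory Related Fields (2024).
\bibitem{HK} J. Husson and J. Ko, \emph{Spherical integrals of sublinear rank}, arXiv:2208.03642.
\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{The planar approximation. II}, J. Math. Phys. 21 (1980).
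\bibitem{dJ} M. de Jeu, \emph{Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{JJLW} Z. Jiang, N. Jing, N. Liu and X. Wang, \emph{Absolute continuity of Dunkl intertwining measures via reflection chains}, arXiv:2611.38408.
\bibitem{La} L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.
\bibitem{MM} A. Maillard and J.-C. Mourrat, \emph{Efficient computation of the asymptotics of extensive-rank HCIZ integrals}, arXiv:2609.07771.
\bibitem{Ol} G. Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory 23 (2013), 1011--1022.
\bibitem{PX} L. Petrov and J. Xu, \emph{Perturbed beta corners process}, arXiv:2607.27810.
\bibitem{Pi} A. Pinkus, \emph{Totally positive matrices}, Cambridge University Press, 2010.
\bibitem{Ro1} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998).
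\bibitem{Ro2} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999).
\bibitem{Ro3} M. R\"osler, \emph{Dunkl operators: theory and applications}, arXiv:math/0210366.
\bibitem{RdJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, J. Approx. Theory 119 (2002).
\bibitem{Zu} J.-B. Zuber, \emph{The large-$N$ limit of matrix integrals over the orthogonal group}, J. Phys. A 41 (2008).
\end{thebibliography}
\end{document}
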